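\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{{\vec{\theta}}}
\newcommand{\mi}{\operatorname{Mas}}
\newcommand{\mo}{\operatorname{Mor}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spec}{\operatorname{Spec}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
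\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Morse and Maslov indices]{The Morse and Maslov Indices via an Inertia Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Morse index, Maslov index, abstract boundary values, inertia, Schr\"odinger operators, periodic potentials}

\begin{abstract}
We give a short proof of a theorem of Latushkin, Sukhtayev and Sukhtaiev, which expresses the change of the Morse index along a family of bounded perturbations of a self-adjoint extension as a Maslov index in the space of abstract boundary values. The Morse index and the counting function that defines the Maslov index add up to the Morse index of an invertible block operator. Their sum is therefore locally constant, and the theorem follows by telescoping. Neither crossing forms nor homotopy invariance are used. As an application we recover the Morse--Smale Index Theorem for Schr\"odinger operators with periodic and quasi-periodic boundary conditions.
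\end{abstract}

\maketitle

\section{Introduction}

By the Morse Index Theorem \cite[Section 15]{M63}, the negative eigenvalues of a Schr\"odinger operator on a segment with Dirichlet boundary conditions can be counted by shrinking the segment and adding up the dimensions of the kernels met on the way. Smale \cite{S65} carried this over to elliptic operators in several variables. For other boundary conditions the kernels must be counted with signs, and the signed count is a Maslov index; see \cite{DJ11,CJLS,JLM}.

Latushkin, Sukhtayev and Sukhtaiev \cite{LSS} obtained the multidimensional periodic case from the following abstract result. Let $A_\cD$ be a semibounded self-adjoint extension of a symmetric operator $A$, with domain $\cD$ and compact resolvent. Let $V_t$ be a $C^1$ family of bounded self-adjoint operators, let $H_t=A_\cD+V_t$, and let $\gamma$ be the quotient map onto $\dom(A^*)/\dom(A)$. Under a unique continuation assumption, \cite[Theorem 2.5]{LSS} states that
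\begin{equation}\label{intro1}
\mo(H_\tau)-\mo(H_1)=\mi\big(\gamma(\ker(A^*+V_t))\big|_{\tau\le t\le1},\gamma(\cD)\big).
\end{equation}
It also states that the left-hand side is, up to sign, a sum of the numbers $\dim\ker H_t$ when $\dot V_t$ has a fixed sign on these kernels. The purpose of this paper is to give a simpler proof of that theorem.

The proof in \cite{LSS} introduces a spectral parameter $\lambda$, follows the spaces $\gamma(\ker(A^*+V_t-\lambda))$ around a rectangle in the $(\lambda,t)$-plane, computes crossing forms, and applies the homotopy invariance of the Maslov index. That these spaces form a smooth path in the Fredholm Lagrangian Grassmannian is taken from Booss-Bavnbek and Furutani \cite{BF98}. Formula \eqref{intro1} is also a case of the spectral flow formula of \cite{BF98}, which was reproved by Furutani and Otsuki \cite{FO} and, in greater generality, by Booss-Bavnbek and Zhu \cite{BZ05}. For further developments see \cite{LS18,BCLS,HPW}. The spectral flow formula does not require semiboundedness, and we do not recover it in that generality. As far as we know, its proofs all depend on homotopy invariance together with a crossing form or monotonicity computation.

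We work directly from the definition of the Maslov index. It is a sum of increments of a function $k(t,\eps)$, which counts the eigenvalues of a unitary operator on an arc of length $\eps$. Adding one row and one column to $H_t$, we construct a self-adjoint operator $L_t(c)$ such that
\begin{equation}\label{intro2}
\mo(H_t)+k(t,\eps)=\mo(L_t(c)),\qquad c=\cot(\eps/2).
\end{equation}
For large $c$ this operator is invertible near any given $t$, so the right-hand side of \eqref{intro2} is constant there, and \eqref{intro1} follows. The inverse of $L_t(c)$ also gives an explicit formula for the space $\gamma(\ker(A^*+V_t))$. Its Lagrangian and Fredholm properties and its regularity in $t$ can be read off from this formula, so they need not be quoted from \cite{BF98}. Beyond the definition of the Maslov index, only the spectral theorem and the min-max principle are used.

The ingredients of \eqref{intro2} are known. Lemma \ref{inertia} is an operator version of the inertia theorems of Haynsworth \cite{H68}, Han and Fujiwara \cite{HF85} and Maddocks \cite{M88}; see also \cite[Proposition 3.3]{Z05}. Its best known analogue for differential operators is Friedlander's formula \cite{F91} comparing the Dirichlet and Neumann counting functions, which Safarov \cite{S08} proved abstractly and with kernels allowed. Closest in spirit is the work of Cox, Jones and Marzuola \cite{CJM}, where a Maslov index is expressed through the Morse indices of Dirichlet-to-Neumann maps. Robin problems are used to represent Cauchy data as graphs in \cite{CM}, for instance, and bordering an operator to make it invertible is the method of Grushin problems \cite{SZ}. What we add is the choice of $L_t(c)$ and the identity \eqref{intro2}.

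Section \ref{sec2} contains the abstract theorem and its proof. In Section \ref{sec3} we deduce the periodic and quasi-periodic index theorems of \cite{LSS}.

\medskip
\noindent{\bf Notations.} Scalar products are written $(\cdot,\cdot)$, and $P_\cX$ is the orthogonal projection onto $\cX$. For a self-adjoint operator $L$, the dimensions of its spectral subspaces for $(-\infty,0)$ and $(-\infty,0]$ are denoted by $\mo(L)$ and $\mo_0(L)$. We use the variational description of these numbers freely, and also the following standard consequence of it.
\begin{enumerate}
\item[(S)] If $\spec(L)\cap(-\delta,\delta)=\emptyset$ and $W$ is self-adjoint with $\|W\|<\delta$, then $L+W$ is invertible and $\mo(L+W)=\mo(L)$.
\end{enumerate}
Invertible always means boundedly invertible.

\section{Abstract results}\label{sec2}

\subsection{Definition of the Maslov index}
We use the definition of \cite{BF98,F04}, as in \cite{LSS}. Let $\fH$ be a real Hilbert space with the symplectic form $\omega(u,v)=(Ju,v)$, where $J^*=-J$ and $J^2=-I$. Fix a Lagrangian subspace $\cX$, that is, a subspace with $\cX=(J\cX)^\perp$. Letting $\bfi$ act as $J$ turns $\fH=\cX\oplus J\cX$ into the complexification $\fH_J$ of $\cX$, with complex conjugation $C=2P_\cX-I$.

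The set $F\Lambda(\cX)$ consists of the Lagrangian subspaces $\cY$ such that $\cX\cap\cY$ is finite dimensional and $\cX+\cY$ is closed and of finite codimension. Continuity and differentiability of a path of subspaces refer to the orthogonal projections. For a continuous path $\Upsilon:[\tau,1]\to F\Lambda(\cX)$, the Souriau map
\begin{equation}\label{souriau}
S_t=(I-2P_{\Upsilon(t)})C
\end{equation}
is unitary on $\fH_J$, and $S_t+I$ is Fredholm. For $\eps\in(0,\pi)$ put
\[
k(t,\eps)=\sum_{0\le\varphi\le\eps}\dim_\C\ker\big(S_t-\e^{\bfi(\pi+\varphi)}\big).
\]
Call $\eps$ \emph{admissible} on an interval if, for all $t$ in it, $\e^{\bfi(\pi\pm\eps)}\notin\spec(S_t)$ and the spectral subspace of $S_t$ for the arc $\{\e^{\bfi(\pi+\varphi)}:|\varphi|\le\eps\}$ is finite dimensional. Given $t_*$, each sufficiently small $\eps$ is admissible on some neighborhood of $t_*$, since $S_{t_*}+I$ is Fredholm. Choose a partition $\tau=t_0<\dots<t_r=1$ and numbers $\eps_j$ admissible on $[t_{j-1},t_j]$. The Maslov index is
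\begin{equation}\label{defmas}
\mi(\Upsilon,\cX)=\sum_{j=1}^r\big(k(t_j,\eps_j)-k(t_{j-1},\eps_j)\big).
\end{equation}
It does not depend on these choices \cite[Definition 3.2, Proposition 3.3]{F04}.

\subsection{The symplectic space of abstract boundary values}
Let $A$ be a closed, densely defined, symmetric operator in a real Hilbert space $\cH$. Put $\cD_{\min}=\dom(A)$ and $\cD_{\max}=\dom(A^*)$, with the graph scalar product. The space of abstract boundary values is $\cH_A=\cD_{\max}/\cD_{\min}$, with the quotient map $\gamma$ and the form
\[
\omega(\gamma u,\gamma v)=(A^*u,v)-(u,A^*v).
\]
We identify $\cH_A$ with the orthogonal complement of $\cD_{\min}$ in $\cD_{\max}$. By the definition of the adjoint, this complement consists of the $y\in\cD_{\max}$ with $A^*y\in\cD_{\max}$ and $A^*A^*y=-y$. Hence $J=A^*|_{\cH_A}$ satisfies $J^2=-I$, and it represents $\omega$ in the graph scalar product.

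Let $A_\cD$ be a self-adjoint extension of $A$ with domain $\cD$, and put $\cX=\gamma(\cD)$. The equality $A_\cD=A_\cD^*$ says that $\cX$ is Lagrangian. Define $\Gamma_0,\Gamma_1:\cD_{\max}\to\cX$ by $\gamma u=\Gamma_1u+J\Gamma_0u$. Then $\ker\Gamma_0=\cD$, and Green's formula
\begin{equation}\label{green}
(A^*u,v)-(u,A^*v)=(\Gamma_1u,\Gamma_0v)-(\Gamma_0u,\Gamma_1v)
\end{equation}
holds on $\cD_{\max}$. (In the language of \cite{BHS}, this is a boundary triplet.)

\begin{hypothesis}\label{hyp}
The operator $A_\cD$ is bounded from below and has compact resolvent. The operators $V_t\in\cB(\cH)$, $t\in[\tau,1]$, are self-adjoint and norm continuous in $t$, and $\ker(A^*+V_t)\cap\cD_{\min}=\{0\}$ for all $t$.
\end{hypothesis}

We write $H_t=A_\cD+V_t$ and $\Upsilon(t)=\gamma(\ker(A^*+V_t))$.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}.

(i) The path $\Upsilon$ is continuous with values in $F\Lambda(\cX)$, it is $C^1$ if $V$ is, and
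\begin{equation}\label{f1}
\mo(H_\tau)-\mo(H_1)=\mi(\Upsilon,\cX).
\end{equation}

(ii) If $V$ is $C^1$ and the form $(\dot V_tu,u)$ is positive definite on $\ker H_t$ for every $t\in[\tau,1]$, then
\begin{equation}\label{f2}
\mo(H_\tau)-\mo(H_1)=\sum_{\tau<t\le1}\dim\ker H_t.
\end{equation}

(iii) If $V$ is $C^1$ and this form is negative definite on $\ker H_t$ for every $t\in[\tau,1]$, then
\begin{equation}\label{f3}
\mo(H_\tau)-\mo(H_1)=-\sum_{\tau\le t<1}\dim\ker H_t.
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.5]{LSS}. It is assumed there that the operators $H_t$ have no eigenvalues below some $\lambda_\infty$, which for discrete spectrum means semiboundedness. Unique continuation is assumed there for $A^*+V_t-\lambda$ with all $\lambda\in[\lambda_\infty,0]$, while we use only $\lambda=0$.

The proof takes three lemmas. The first is the inertia formula.

\begin{lemma}\label{inertia}
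Let $H$ be a self-adjoint operator in $\cH$ with domain $\cD$, bounded from below and with compact resolvent. Let $G\in\cB(\cX,\cH)$ and $F=F^*\in\cB(\cX)$. Suppose that the operator
\[
L=\begin{bmatrix}H&G\\G^*&F\end{bmatrix},\qquad \dom(L)=\cD\oplus\cX,
\]
is invertible and $\mo(L)<\infty$. If $N\in\cB(\cX)$ is the lower right block of $L^{-1}$, then
\[
\mo(L)=\mo(H)+\mo_0(N).
\]
\end{lemma}

\begin{proof}
Put $q(x,y)=(Lx,y)$ and $Rg=L^{-1}(0,g)$, and identify $\cD$ with $\cD\oplus\{0\}$. For $w,w'\in\cD$ and $g,g'\in\cX$ we have
\begin{equation}\label{qq}
q(w,w')=(Hw,w'),\qquad q(w,Rg)=0,\qquad q(Rg,Rg')=(Ng,g').
\end{equation}
Let $\cD_-$ be the spectral subspace of $H$ for $(-\infty,0)$, let $\cX_-$ be that of $N$ for $(-\infty,0]$, and put $\cM=\cD_-+R\cX_-$. By \eqref{qq} this sum is direct and $q\le0$ on $\cM$. Thus
\[
\mo(H)+\mo_0(N)=\dim\cM\le\mo_0(L)=\mo(L).
\]

For the opposite inequality it suffices to show that $q(x,x)\ge0$ whenever $x\in\dom(L)$ is $q$-orthogonal to $\cM$, because such $x$ form a subspace of codimension at most $\dim\cM$. Note first that $\ker H\subset\cM$. Indeed, if $Hw=0$, then $w=Rg$ with $g=G^*w$, and the second component of this equality reads $Ng=0$. Consequently, the first component of $Lx$ is orthogonal to $\ker H$, and so equals $Hw$ for some $w\in\cD$. This means that $x=w+Rg$ for some $g\in\cX$. By \eqref{qq}, $Hw\perp\cD_-$ and $Ng\perp\cX_-$. Hence $q(x,x)=(Hw,w)+(Ng,g)\ge0$.
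\end{proof}

We now define the block operator. For $f\in\cX$ let $Ef$ be the vector $Jf\in\cH_A\subset\cD_{\max}$, regarded as an element of $\cH$. Then $\Gamma_0Ef=f$ and $\Gamma_1Ef=0$. So each $u\in\cD_{\max}$ has a unique representation
\begin{equation}\label{split}
u=w+Ef,\qquad w\in\cD,\quad f=\Gamma_0u\in\cX.
\end{equation}
Put $T_t=A^*+V_t$ and $G_t=T_tE$. Both $E$ and $G_t$ belong to $\cB(\cX,\cH)$. Formula \eqref{green} holds with $T_t$ in place of $A^*$. Applied to the pairs $Ef,Eg$ and $w,Eg$, it shows that $E^*G_t$ is self-adjoint and that
\begin{equation}\label{Gstar}
G_t^*w=E^*H_tw-\Gamma_1w,\qquad w\in\cD.
\end{equation}
For $c\in\R$ we introduce the self-adjoint operator
\[
L_t(c)=\begin{bmatrix}H_t&G_t\\G_t^*&E^*G_t+c\end{bmatrix},\qquad\dom(L_t(c))=\cD\oplus\cX.
\]
It differs from $A_\cD\oplus0$ by a bounded operator, which is as regular in $t$ as $V_t$ is. With $u$ as in \eqref{split}, formula \eqref{Gstar} gives $L_t(c)(w,f)=(T_tu,\,E^*T_tu+c\Gamma_0u-\Gamma_1u)$. Therefore
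\begin{equation}\label{bvp}
L_t(c)(w,f)=(0,g)\quad\text{if and only if}\quad T_tu=0\ \text{ and }\ c\Gamma_0u-\Gamma_1u=g.
\end{equation}
In the next two lemmas Hypothesis \ref{hyp} is assumed, and $t$ is fixed and mostly omitted.

\begin{lemma}\label{invert}
For all sufficiently large $c$, the operator $L(c)$ is invertible and has finite Morse index.
\end{lemma}

\begin{proof}
Let $c\ge c_0:=1+\|G\|^2+\|E^*G\|$. Since $2|(Gf,w)|\le\|w\|^2+\|Gf\|^2$, we have $L(c)\ge(H-1)\oplus I_\cX$. By the min-max principle, the spectrum of $L(c)$ in $(-\infty,1)$ consists of finitely many eigenvalues of finite multiplicity. It remains to show that $\ker L(c)\ne\{0\}$ for only finitely many $c>c_0$.

For each such $c$ pick a nonzero $x_c=(w_c,f_c)\in\ker L(c)$. Then $f_c\ne0$. Otherwise \eqref{bvp} would give $Tw_c=0$ and $\gamma w_c=0$, so that $w_c=0$ by Hypothesis \ref{hyp}. For two such values $c,c'$,
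\[
(L(c_0)x_c,x_{c'})=(c_0-c)(f_c,f_{c'}).
\]
The left-hand side is symmetric in $c$ and $c'$, so this number is zero for $c\ne c'$. It is negative for $c=c'$. Hence there are at most $\mo(L(c_0))$ such values.
\end{proof}

\begin{lemma}\label{count}
Let $c=\cot(\eps/2)$ with $\eps\in(0,\pi)$. Suppose that $L(c)$ is invertible and has finite Morse index, and let $N$ be the lower right block of its inverse. Then $\Upsilon(t)\in F\Lambda(\cX)$,
\begin{equation}\label{SN}
S_t=-\big(I-(c+\bfi)N\big)\big(I-(c-\bfi)N\big)^{-1},
\end{equation}
and
\begin{equation}\label{key}
\mo(H_t)+k(t,\eps)=\mo(L_t(c)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bvp}, the vectors $u\in\ker T$ are parametrized by $g=c\Gamma_0u-\Gamma_1u\in\cX$, and $\Gamma_0u=Ng$. Extend $N$ to the complexification $(\cH_A)_J$ of $\cX$. Then $\gamma u=cNg-g+\bfi Ng$, and so
\[
\Upsilon(t)=z(N)\cX,\qquad z(\nu):=1-(c+\bfi)\nu.
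\]
In particular, $\cX\cap\Upsilon(t)=\ker N$ and $\cX+\Upsilon(t)=\cX\oplus J\ran N$, where the kernel and the range are taken in $\cX$. By \eqref{split},
\[
\ran N=\Gamma_0(\ker T)=\{f\in\cX:Gf\in\ran H\}.
\]
This subspace is closed and of finite codimension because $\ran H$ is. Its orthogonal complement is $\ker N$, so $\cX$ and $\Upsilon(t)$ form a Fredholm pair.

The function $z$ has no real zeros, and $\arg(c+\bfi)=\eps/2$. Thus $z=|z|\e^{\bfi\alpha}$ on $\R$, where $\alpha$ is continuous and
\begin{equation}\label{alpha}
0\le2\alpha(\nu)<\eps\ \text{ for }\nu\le0,\qquad \eps-2\pi<2\alpha(\nu)<0\ \text{ for }\nu>0.
\end{equation}
The operator $|z|(N)$ maps $\cX$ onto itself. Hence $\Upsilon(t)=U\cX$ with the unitary operator $U=\e^{\bfi\alpha(N)}$, and $\Upsilon(t)$ is Lagrangian. Since $N$ commutes with $C$, we have $2P_{\Upsilon(t)}-I=UCU^{-1}=U^2C$. Therefore
\[
S_t=-U^2=\e^{\bfi(\pi+2\alpha(N))},
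\]
which is \eqref{SN}. By \eqref{alpha}, the spectral subspace of $S_t$ for the arc $\{\e^{\bfi(\pi+\varphi)}:0\le\varphi\le\eps\}$ is the spectral subspace of $N$ for $(-\infty,0]$. By Lemma \ref{inertia}, its dimension is the finite number $\mo(L(c))-\mo(H)$. This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it (i)} Fix $t_*\in[\tau,1]$ and any sufficiently small $\eps>0$, and put $c=\cot(\eps/2)$. By Lemma \ref{invert} and (S), for $t$ near $t_*$ the operator $L_t(c)$ is invertible, and its Morse index is finite and constant. Its inverse is as regular in $t$ as $V_t$ is. By Lemma \ref{count} and \eqref{souriau}, $\Upsilon$ is a path in $F\Lambda(\cX)$ with the same regularity, and $\mo(H_t)+k(t,\eps)$ is constant near $t_*$.

Taking $\eps$ small enough, we may also assume that it is admissible near $t_*$. By compactness, the partition in \eqref{defmas} can then be chosen so that $\mo(H_t)+k(t,\eps_j)$ is constant on each $[t_{j-1},t_j]$. Hence
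\[
\mi(\Upsilon,\cX)=\sum_{j=1}^r\big(\mo(H_{t_{j-1}})-\mo(H_{t_j})\big)=\mo(H_\tau)-\mo(H_1).
\]

{\it (ii)} We use the familiar first order argument for eigenvalues. Let $\lambda_1(t)\le\lambda_2(t)\le\cdots$ be the eigenvalues of $H_t$, repeated according to multiplicity. By the min-max principle they are continuous, and all but finitely many are positive on $[\tau,1]$. Suppose that $\lambda_j(t_*)=0$. We claim that $\lambda_j(t)/(t-t_*)>0$ for all $t\ne t_*$ near $t_*$.

Otherwise this quotient is nonpositive along a sequence $s_n\to t_*$. Let $u_n$ be unit eigenvectors of $H_{s_n}$ for $\lambda_j(s_n)$. Then $H_{t_*}u_n\to0$. Since the resolvent is compact, a subsequence of $u_n$ converges to a unit vector $u\in\ker H_{t_*}$. Along it,
\[
\frac{\lambda_j(s_n)}{s_n-t_*}(u_n,u)=\Big(\frac{V_{s_n}-V_{t_*}}{s_n-t_*}u_n,u\Big)\longrightarrow(\dot V_{t_*}u,u)>0,
\]
a contradiction.

By the claim, $\lambda_j$ has at most one zero, and is negative to the left of it and positive to the right. So $\lambda_j$ contributes $1$ to $\mo(H_\tau)-\mo(H_1)$ if it vanishes in $(\tau,1]$, and $0$ otherwise. Summing over $j$ gives \eqref{f2}.

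{\it (iii)} Apply {\it (ii)} to the family $V_{1+\tau-t}$.
\end{proof}

\section{Applications}\label{sec3}

\subsection{Schr\"odinger operators with $\vt$-periodic boundary conditions}
Let $a_1,\dots,a_n$ be a basis of $\R^n$, let $Q=\{\sum_js_ja_j:0\le s_j\le1\}$, and let $\vt\in[0,1)^n$. We denote by $-\Delta_\vt$ the Laplacian in $L^2(Q;\C^m)$ defined on those $u\in H^2(Q;\C^m)$ that satisfy
\[
u(x+a_j)=\e^{2\pi\bfi\theta_j}u(x),\qquad\partial_{\nu_j}u(x+a_j)=\e^{2\pi\bfi\theta_j}\partial_{\nu_j}u(x)
\]
on the face $s_j=0$, for each $j$. Here $\nu_j$ is a fixed unit normal to that face.

This operator is symmetric by Green's formula. The exponentials $\e^{\bfi\xi\cdot x}$ with $\xi\cdot a_j\in2\pi(\theta_j+\Z)$ form an orthogonal basis of $L^2(Q)$. Multiplication by $|\xi|^2$ in this basis is a self-adjoint operator, whose domain is the $H^2$-closure of the span of the exponentials with coefficients in $\C^m$. It is contained in $-\Delta_\vt$, and so equals $-\Delta_\vt$. Thus $-\Delta_\vt$ is nonnegative and has compact resolvent. Its kernel is trivial if $\vt\ne0$ and consists of the constants if $\vt=0$.

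Let $V\in C^1(Q;\R^{m\times m})$ have symmetric values. For $t\in(0,1]$ put
\[
V_t(x)=t^2V(tx),\qquad H_t=-\Delta_\vt+V_t,\qquad\dot V_t(x)=2tV(tx)+t^2\nabla V(tx)x.
\]
The substitution $y=tx$ identifies $\ker H_t$ with $\ker(-\Delta_{\vt,t}+V|_{tQ})$, where $-\Delta_{\vt,t}$ is the $\vt$-periodic Laplacian on the cell $tQ$.

To apply Section \ref{sec2}, we regard $L^2(Q;\C^m)$ as the real Hilbert space $L^2(Q;\R^{2m})$. We take $A=-\Delta$ on $H^2_0(Q;\R^{2m})$ and $A_\cD=-\Delta_\vt$. This is the setting of \cite[Section 3]{LSS}, and it defines $\Upsilon$ and $\cX$. Passing to real scalars doubles all multiplicities. In this section $\mo$ and $\dim$ are counted over $\C$.

The unique continuation property that we need follows from the simplest of the classical Carleman estimates.

\begin{lemma}\label{ucp}
Let $\Omega\subset\R^n$ be bounded and open, and let $W$ be a bounded matrix function. If $u\in H^2_0(\Omega;\C^m)$ and $\Delta u=Wu$, then $u=0$.
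\end{lemma}

\begin{proof}
Extend $u$ by zero and put $v=\e^{\kappa x_1}u\in H^2(\R^n;\C^m)$, where $\kappa>0$. Then $(\Delta+\kappa^2-2\kappa\partial_1)v=Wv$. The symbol of the operator on the left has imaginary part $-2\kappa\xi_1$. The Plancherel theorem and the Poincar\'e inequality give
\[
2\kappa\|\partial_1v\|\le\|W\|_\infty\|v\|\le\|W\|_\infty\operatorname{diam}(\Omega)\|\partial_1v\|.
\]
For large $\kappa$ this forces $v=0$.
\end{proof}

The next theorem contains Theorems 3.12, 3.14 and 3.18 of \cite{LSS}.

\begin{theorem}\label{per}
If $\vt\ne0$, put $\mu=0$. If $\vt=0$, assume that $V(0)$ is invertible and put $\mu=\mo(V(0))$. Then the following assertions hold for all sufficiently small $\tau>0$.

(i) $2\mo(-\Delta_\vt+V)=2\mu-\mi(\Upsilon|_{[\tau,1]},\cX)$.

(ii) If $\dot V_t$ is positive definite on $\ker H_t$ for all $t\in[\tau,1]$, then
\[
\mo(-\Delta_\vt+V)=\mu-\sum_{\tau<t\le1}\dim\ker(-\Delta_{\vt,t}+V|_{tQ}).
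\]
In particular, the Morse index is zero if $\vt\ne0$.

(iii) If $\dot V_t$ is negative definite on $\ker H_t$ for all $t\in[\tau,1]$, then
\[
\mo(-\Delta_\vt+V)=\mu+\sum_{\tau\le t<1}\dim\ker(-\Delta_{\vt,t}+V|_{tQ}).
\]

(iv) If $n=1$ and the matrix $V(ta_1)$ is negative definite, then $\dot V_t$ is negative definite on $\ker H_t$. Thus (iii) applies if $V$ is negative definite on $Q$.
\end{theorem}

The assumption in {\it (ii)}, respectively {\it (iii)}, holds if for each $t$ the matrix $\dot V_t(x)$ is positive, respectively negative, definite for almost all $x$.

\begin{proof}
By Lemma \ref{ucp}, Hypothesis \ref{hyp} is satisfied. Assertions {\it (i)--(iii)} follow from Theorem \ref{main} once we show that $\mo(H_\tau)=\mu$ for small $\tau$. If $\vt\ne0$, this follows from (S), because $\|V_\tau\|\to0$.

Let $\vt=0$. The operator $K_\tau=-\tau^{-2}\Delta_0+V(0)$ acts as the matrix $V(0)$ on the constants. For small $\tau$ it is at least $1$ on their orthogonal complement. So it has Morse index $\mu$ and a spectral gap around zero that does not depend on $\tau$. Since
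\[
\|\tau^{-2}H_\tau-K_\tau\|=\sup_{x\in Q}\|V(\tau x)-V(0)\|\to0,
\]
we can again apply (S).

For {\it (iv)} we use a Rellich type identity, as in \cite{JLM,LSS}. If $0\ne u\in\ker H_t$, then $u''=V_tu$, and
\[
\frac{d}{dx}\Big[x\big((V_tu,u)_{\C^m}-|u'|^2\big)+\Re(u,u')_{\C^m}\Big]=t(\dot V_tu,u)_{\C^m}.
\]
The term $\Re(u,u')_{\C^m}$ takes the same value at both ends of $Q$. Integration gives
\[
t(\dot V_tu,u)_{L^2}=|a_1|\big(t^2(V(ta_1)u(a_1),u(a_1))_{\C^m}-|u'(a_1)|^2\big).
\]
This is negative, since $u(a_1)$ and $u'(a_1)$ cannot both vanish.
\end{proof}

\begin{remark}
In \cite[Hypothesis 3.9(iv)]{LSS} the negativity condition is printed as $\min\spec(\dot V_t(x))<0$. It must be read with $\max$ in place of $\min$, which is what the proof there uses. To see this, take $Q=[0,1]$, $\vt=0$ and $V=\operatorname{diag}(-1,\frac12-\cos2\pi x)$. The printed condition holds, and $\mu=2$. The first diagonal entry contributes one negative eigenvalue. The second contributes none: at $b+w$, with $b$ constant and $w$ of mean zero, its quadratic form is at least
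\[
\tfrac12|b|^2-\sqrt2\,|b|\,\|w\|+(4\pi^2-\tfrac12)\|w\|^2\ge0.
\]
So the Morse index is $1<\mu$, and the formula in {\it (iii)} fails.
\end{remark}

\subsection{Dirichlet and Neumann boundary conditions}
Let $\Omega$ be a bounded Lipschitz domain, star-shaped with respect to the origin, and let $V\in C^1(\R^n;\R^{m\times m})$ have symmetric values. The proof of Theorem \ref{per}{\it (i)--(iii)} used only that $A_\cD$ is a nonnegative extension of $-\Delta|_{H^2_0}$ with compact resolvent, and that its kernel is trivial or consists of the constants. These assertions therefore hold on $\Omega$, with $\dim\ker H_t$ as the summands. For the Dirichlet Laplacian one has $\mu=0$. For the Neumann Laplacian one assumes that $V(0)$ is invertible, and $\mu=\mo(V(0))$.

\end{document}
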